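# Spatial SIS epidemic models have universal dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard spatial SIS models, with time-independent coefficients and symmetric movement, can reproduce any smooth flow on a closed manifold to any accuracy. The flow appears as the slow modulation of a recurrent epidemic on an attracting invariant manifold. This holds for the Allen–Bolker–Lou–Nevai reaction–diffusion model on every smooth bounded domain, for their patch model, and for the mass-action patch model with any two unequal dispersal rates. In particular, a unique endemic equilibrium can coexist with robust chaos or with arbitrarily many stable cycles. We also show that, under mass action, the disease can persist for an open set of initial data although $\mathcal R_0<1$ and no endemic equilibrium exists. Two conjectures of Salako and Wu are therefore false.

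## 1. Introduction and results

Consider

$$
S_t=d_S\Delta S-f,\qquad I_t=d_I\Delta I+f, \tag{1}
$$

with

$$
f=\beta\frac{SI}{S+I}-\gamma I\quad\text{(standard incidence)}\qquad\text{or}\qquad f=\beta SI-\gamma I\quad\text{(mass action)}.
$$

The rates $\beta,\gamma>0$ depend only on position. The habitat is either a smooth bounded domain, with $\Delta$ the Neumann Laplacian, or a finite set of patches. In the second case $\Delta=L$ is a symmetric irreducible matrix with nonnegative off-diagonal entries and zero column sums.

The total population $N$ is conserved. We write $\Phi_t$ for the semiflow on continuous states of total population $N$, with the supremum norm. The basic reproduction number is $\mathcal R_0$. The sign of $\mathcal R_0-1$ is that of the principal eigenvalue of the $I$-equation linearized at the disease-free equilibrium (DFE). An endemic equilibrium (EE) is an equilibrium with $I>0$.

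### Previous results

For standard incidence, Allen, Bolker, Lou and Nevai [1, 2] proved that there is exactly one EE when $\mathcal R_0>1$, and left its stability open. Peng and Liu [11] proved global stability when $d_S=d_I$ or $\beta/\gamma$ is constant. Bai, Du, Li and Zhou [3] gave criteria for local stability.

The strongest result in the other direction is due to Li, Song, Zhang and Zhou [8]. On an interval they construct an unstable EE and small periodic solutions, even with $\beta>\gamma$ everywhere. Their theorem does not assert that these periodic solutions are stable. They also find an unstable EE on four patches.

For the mass-action patch model, Salako and Wu [13], extending Li and Peng [9], proved the following.

- If $d_S=d_I$, every solution converges to an equilibrium [13, Theorems 3.1 and 3.9].
- If $d_S\ge d_I$, there is exactly one EE when $\mathcal R_0>1$ and none when $\mathcal R_0\le1$ [13, Theorem 3.8].

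They conjectured:

- **(C1)** When $\mathcal R_0>1$ and the EE is unique, it is globally stable.
- **(C2)** When $\mathcal R_0\le1$ and $d_S\ge d_I\mathcal R_0$, so that there is no EE, the DFE is globally stable.

The underlying question is what long-term behaviour (1) can have.

### New results

Let $X$ be a smooth vector field, with flow $X^t$, on a compact manifold $M$ without boundary. We allow $M$ to be disconnected. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Definition.** System (1) *realizes $X$ with accuracy $\varepsilon$* if there are $T>0$, an integer $q\ge1$, and a $C^1$ embedding $\Psi$ of $M\times\mathbb T$ into the strictly positive states, such that:

- **(R1)** The image $\mathcal M$ of $\Psi$ is invariant, and every solution starting near $\mathcal M$ converges exponentially to a solution on $\mathcal M$.
- **(R2)** For each $t\in[0,1]$, the map $\Psi^{-1}\Phi_{tT}\Psi$ is $\varepsilon$-close in $C^1$ to $(y,\phi)\mapsto(X^ty,\ \phi+2\pi qt)$.

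The circle factor cannot simply be omitted: a model with a unique EE cannot reproduce a field with two hyperbolic zeros.

**Theorem A.** *Let $M$, $X$ and $\varepsilon>0$ be arbitrary. System (1) realizes $X$ with accuracy $\varepsilon$ in each of the following settings.*

*(a) Standard incidence on any given smooth bounded domain, in any dimension, with any given $d_S$ and $N$, for suitable smooth $\beta,\gamma>0$ and all sufficiently large $d_I$.*

*(b) Standard incidence on a suitable finite path of patches with unit edge weights, with any given $d_S$ and $N$, for suitable $\beta,\gamma>0$ and all sufficiently large $d_I$.*

*(c) Mass action on finitely many patches, with any given $d_S\ne d_I$, for suitable symmetric $L$ and suitable $\beta,\gamma,N>0$.*

*In (a) and (b), and in (c) when $d_S>d_I$, we have $\mathcal R_0>1$ and the EE is unique.*

**Corollary.** *In each setting and for each $k\ge1$, the coefficients can be chosen to give any one of the following:*

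1. *at least $k$ orbitally asymptotically stable nonconstant periodic solutions;*
2. *an attracting invariant $k$-torus;*
3. *an attracting invariant manifold on which the flow has positive topological entropy and every orbit has $k$ uniformly expanding directions.*

*Proof.* For small $\varepsilon$, (R2) with $t=1/(2q)$ shows that $\mathcal M$ contains no equilibrium. For 1, let $M$ consist of $k$ points. For 2, let $M=\mathbb T^{k-1}$. For 3, let $X$ be the suspension of a hyperbolic toral automorphism with $k$ expanding eigenvalues. Then $X^1\times\mathrm{id}$ is partially hyperbolic with a $k$-dimensional unstable bundle. This property is $C^1$-open and implies positive entropy. ∎

The proof also shows that these phenomena survive small changes of $\beta$ and $\gamma$. Part (c) disproves (C1). Together with [13], it shows that the mass-action model converges to equilibrium for all networks and coefficients **if and only if $d_S=d_I$**.

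The next theorem disproves (C2).

**Theorem B.** *For any $d_S>d_I>0$ there is a mass-action patch model with symmetric $L$ such that $\mathcal R_0<1$, there is no EE, and $\inf_{t\ge0}\sum_iI_i(t)>0$ for a nonempty open set of positive initial states.*

These are existence results, and the coefficients involve widely separated scales. We do not impose the condition $\beta>\gamma$ of [8], and we do not treat the mass-action PDE.

### Method

We follow the general strategy of realizing vector fields in parabolic equations, developed by Fiedler and Poláčik [5], Poláčik [12], Dancer and Poláčik [4] and Vakulenko [14]. Rank-one perturbations of the heat equation with many imaginary eigenvalues appear in [5]. Algebraic independence of eigenfunctions is used in [4]. The limit $d_I\to\infty$ is also used in [8].

The difficulty here is that the nonlinearity is fixed and the available data must be positive. Section 3 overcomes this for a heat equation with one scalar feedback. An explicit product of positive measures produces the required spectrum, and the spatial oscillation of the eigenfunctions makes positive weights sufficient. Sections 4 and 5 obtain that equation as a limit of SIS models. Section 2 shows that such limits preserve realization.

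## 2. A property that passes through limits

Embed $M$ in some $\mathbb C^k$. Let $\omega_0=1$, and let $\omega_1,\dots,\omega_k$ be distinct odd primes. All $\omega_j$ are odd, and the numbers $\sqrt{\omega_j}$ are linearly independent over $\mathbb Q$. On $\mathbb C^{k+1}$ put

$$
R_\phi z=(e^{i\omega_j\phi}z_j)_{j=0}^k,\qquad \Sigma=\{R_\phi(1,y):y\in M,\ \phi\in\mathbb T\}\cong M\times\mathbb T .
$$

Regard $X$ as the field $(X,0)$ on $\Sigma$. Choose $r_0<1/2$ so that the $3r_0$-neighbourhood of $\Sigma$ is tubular, with smooth nearest-point projection $P$. Let $U$ be the open $r_0$-neighbourhood.

By an *equation* we mean $u'=Au+F(u)$ on an open subset $\mathcal O$ of a Banach space, or of a translate of one. Here $A$ generates a compact analytic semigroup and $F$ is $C^2$. We require $F,DF,D^2F$ to be bounded on every *interior set*, meaning a bounded subset of $\mathcal O$ at positive distance from $\partial\mathcal O$. The Neumann Laplacian on continuous functions generates such a semigroup [10, Chapter 3].

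A *chart* is a $C^2$ diffeomorphism from $\mathcal U=U\times\mathcal B$ onto an open subset of $\mathcal O$, where $\mathcal B$ is the open unit ball of a Banach space. The chart and its inverse must have bounded first and second derivatives. Products carry the maximum norm. We identify $\Sigma$ with $\Sigma\times\{0\}$ and put $P(z,y)=Pz$.

Let $0<\sigma<r_0/2$. An equation is *$\sigma$-good* if there are a chart, $T>0$ and an integer $q\ge1$ with two properties. First, solutions starting in the chart remain in one interior set during $[0,2T]$, and lie in the chart during $[T,2T]$. Second, in the chart,

$$
\sup_{1\le t\le2}\ \big\|\Phi_{tT}-R_{2\pi qt}X^tP\big\|_{C^1(\mathcal U)}<\sigma. \tag{2}
$$

**Lemma 1.** *There is $\sigma>0$, depending only on $\Sigma,U,X,\varepsilon$, such that every $\sigma$-good equation satisfies (R1) and (R2).*

*Proof.* We use the classical graph transform [6]. Constants $C$ depend only on $\Sigma,U,X$.

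Call a $C^2$ map $\Psi:\Sigma\to\mathcal U$ a *section* if $P\Psi=\mathrm{id}$ and $\|\Psi-\mathrm{id}\|_{C^1}\le1$. By (2), both $\Phi_T\Psi$ and $g_\Psi=P\Phi_T\Psi$ are $C\sigma$-close to $X^1$ in $C^1$. For small $\sigma$, therefore, $g_\Psi$ is a diffeomorphism and $\mathcal G\Psi=\Phi_T\Psi g_\Psi^{-1}$ is a section. The chain rule gives

$$
\|\mathcal G\Psi\|_{C^2}\le C\sigma\|\Psi\|_{C^2}+C',
$$

where $C'$ may depend on the equation.

The fibres of $P$ are convex, and $\Phi_T$ is $\sigma$-Lipschitz on each of them. Comparing $u\in\mathcal U$ with $\Psi Pu$ gives

$$
\|\Phi_Tu-(\mathcal G\Psi)(P\Phi_Tu)\|\le C\sigma\|u-\Psi Pu\|. \tag{3}
$$

In particular, $\mathcal G$ contracts the uniform distance between sections. The iterates $\mathcal G^n(\mathrm{id})$ converge uniformly and are bounded in $C^2$. By interpolation they converge in $C^1$. Their limit $\Psi$ satisfies $\Phi_T\Psi=\Psi g$ with $g=g_\Psi$. By (3), $\mathcal M=\Psi(\Sigma)$ attracts $\mathcal U$ uniformly and exponentially.

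For small $t>0$, the set $\Phi_t\mathcal M$ lies in $\mathcal U$ and is mapped onto itself by $\Phi_T$. It therefore lies in $\mathcal M$. Thus $\mathcal M$ is invariant under the semiflow.

Let $u\in\mathcal U$ and $p_n=P\Phi_{nT}u$. By (3), $\operatorname{dist}(p_{n+1},gp_n)\le C(C\sigma)^n$. Since $g^{-1}$ is $C$-Lipschitz, the limit $p=\lim g^{-n}p_n$ exists for small $\sigma$, and $\operatorname{dist}(g^np,p_n)$ decays exponentially. This proves (R1).

Finally, $g_t=\Psi^{-1}\Phi_{tT}\Psi$ is $C\sigma$-close to $R_{2\pi qt}X^t$ in $C^1$ for $t\in[1,2]$. The identity $g_t=g_{t+1}g_1^{-1}$ gives (R2). ∎

Fix this $\sigma$, and say *good* for $\sigma$-good. It now suffices to construct good SIS systems.

**Lemma 2.** *In each case below, if the limit equation is good, then so is the approximating equation for all large $n$, or all small $\delta>0$.*

*(a) The equation is $u'=Au+F_n(u)$, where $F_n\to F$ pointwise and the $F_n$ are eventually uniformly $C^2$-bounded on each interior set. The limit is $u'=Au+F(u)$.*

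*(b) The equation is $u'=Au+F(u,y)$, $y'=nBy+G(u,y)$, where $e^{tB}$ decays exponentially. The limit is $u'=Au+F(u,0)$.*

*(c) The equation is $u'=Au+F(u,y)$, $y'=n(H(u)-y)$, on $\mathcal O\times(0,\infty)$. Here $H>0$, and $H$ and $1/H$ are $C^2$-bounded on interior sets. The limit is $u'=Au+F(u,H(u))$.*

*(d) The equation is a smooth finite-dimensional system $u'=F(u,y,\delta)$, $\delta y'=G(u,y,\delta)$. Here $G(u,H(u),0)=0$ for a smooth $H$, and $D_yG(u,H(u),0)$ has all its eigenvalues in $\operatorname{Re}\lambda<0$. The limit is $u'=F(u,H(u),0)$.*

*Proof.* Dots denote derivatives with respect to initial data in a unit direction. Let $t_0>0$ be arbitrary. Estimates are made while the solution remains in a slightly enlarged interior set. The resulting convergence shows that it remains there up to time $2T$.

(a) The $C^2$ bounds imply that $F_n(u)\to F(u)$ and $DF_n(u)\dot u\to DF(u)\dot u$ uniformly on compact sets of pairs $(u,\dot u)$. Since the semigroup is compact, the pairs $(u(t),\dot u(t))$ of the limit equation, for $t_0\le t\le2T$, lie in a compact set. The interval $[0,t_0]$ contributes $O(t_0)$ to the variation-of-constants formula. Gronwall's inequality gives $C^1$ convergence of the time-$t$ maps, uniformly for $t\le2T$. Hence the strict inequality (2) persists.

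For the other cases, put $H=0$ in (b), and take $\|y(0)-H(u(0))\|<\rho$ with $\rho$ small and fixed. We claim that

$$
\big(u(t),\ y(t)-H(u(t))\big)\longrightarrow\big(\Phi_tu(0),\,0\big)
$$

in $C^1$, uniformly for $t\in[T,2T]$, where $\Phi$ is the limit semiflow. Adjoining $(y-H(u))/\rho$ to the $\mathcal B$-coordinate of the chart then proves the lemma.

In (b), variation of constants gives

$$
\|y(t)\|\le Ce^{-cnt}\rho+\frac Cn,\qquad \|\dot y(t)\|\le Ce^{-cnt}+\frac Cn\sup_{[0,t]}(\|\dot u\|+\|\dot y\|).
$$

Gronwall's inequality bounds $\dot u$ and $\dot y$ uniformly.

In (c),

$$
y(t)=e^{-nt}y(0)+\int_0^tne^{-n(t-s)}H(u(s))\,ds,
$$

so $y$ stays in a compact subset of $(0,\infty)$. The differentiated formula and Gronwall's inequality bound $\dot u$ and $\dot y$. Since the semigroup is analytic, $u$ and $\dot u$ are equicontinuous away from $t=0$.

In both cases, $y-H(u)$ and $\dot y-DH(u)\dot u$ are therefore bounded and tend to zero uniformly on $[t_0,2T]$. Gronwall's inequality for $u$ and $\dot u$ proves the claim.

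In (d), the claim is Tikhonov's theorem [7, Theorem 11.1], applied to the system together with its variational equation. The enlarged fast system has the root $(H(u),DH(u)\dot u)$. Its Jacobian there is block triangular, with both diagonal blocks equal to $D_yG$. ∎

All these convergences are uniform when the equations depend smoothly on an additional parameter in a compact interval. In repeated applications of Lemma 2, each large or small constant is fixed before the next is chosen.

## 3. A heat equation with one scalar feedback

We treat domains and paths together.

- For a domain $\Omega\subset\mathbb R^p$, assume $0\in\Omega$ and put $\Omega_n=n\Omega$. Choose a nonnegative cutoff $\chi(x)=\chi_1(x_1)\chi_2(x_2,\dots,x_p)$ in $C_c^\infty(\Omega)$, with both factors equal to $1$ near zero. Put $\langle g_1,g_2\rangle=(n^{p-1}\int\chi_2^2)^{-1}\int_{\Omega_n}g_1g_2$. The prefactor is $1$ if $p=1$.
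- For paths, put $\Omega_n=n^{-1}\mathbb Z\cap[-n,n]$. Let $\Delta$ be the nearest-neighbour Laplacian with edge weights $n^2$, and put $\langle g_1,g_2\rangle=n^{-1}\sum g_1g_2$. Choose $\chi$ as for $\Omega=(-1,1)$.

Let $E$ be the space of continuous functions of mean zero on $\overline{\Omega_n}$.

**Lemma 3.** *Let $D$ be an odd positive integer. For some $n$ there are smooth functions $V,\nu\ge0$ on $\Omega_n$, vanishing near the boundary, and finitely many distinct points $x_a$, such that*

$$
\langle\nu,V\rangle=1,\qquad V>0\text{ wherever }\nu>0,\qquad V(x_a)=0,
$$

*and the following hold.*

*(i) The operator $\mathcal Lm=\Delta m-\langle\nu,m\rangle\Delta V$ on $E$ has algebraically simple eigenvalues $\pm i\omega_j$, $0\le j\le k$, with eigenfunctions $\varphi_j,\bar\varphi_j$. The rest of its spectrum lies in $\operatorname{Re}\lambda<0$. The spectral component of $-\Delta V$ at $i\omega_j$ is $\rho_j\varphi_j$, with $\rho_j\neq0$.*

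*(ii) Put $\ell_a(z)=2\operatorname{Re}\sum_jz_j\varphi_j(x_a)$. Every odd real polynomial of degree at most $D$ on $\mathbb C^{k+1}=\mathbb R^{2k+2}$ is a combination, with strictly positive coefficients, of the polynomials $\ell_a+\ell_a^3+\dots+\ell_a^D$.*

*Proof.* **Step 1: an explicit product.** Let $s_j=(1+i)\sqrt{\omega_j/2}$, so that $s_j^2=i\omega_j$. For parameters $\zeta=(\zeta_j)$ with $|\zeta_j-s_j|\le r_1$, put

$$
\tau_j=\frac{\pi}{\operatorname{Im}\zeta_j},\qquad A_j=e^{\tau_j\operatorname{Re}\zeta_j}>1,\qquad \Pi_\zeta(s)=\prod_{j=0}^k(1+A_je^{-\tau_js}).
$$

The zeros of the $j$-th factor are $\operatorname{Re}\zeta_j+i(2l+1)\operatorname{Im}\zeta_j$, $l\in\mathbb Z$.

Let $\Lambda$ be the union of the closed sector $|\arg s|\le\pi/4$ and the closed discs of radius $2r_1$ about all $s_j$ and $\bar s_j$. Fix $r_1$ so small that these discs are disjoint and lie in $\operatorname{Re}s>0$, and that the only zeros of $\Pi_\zeta$ in $\Lambda$ are the simple zeros $\zeta_j,\bar\zeta_j$. All estimates below are uniform in $\zeta$.

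**Step 2: the points.** Fix $x_*>1+\max_\zeta\sum_j\tau_j$. Let $\mathcal P$ be the space of polynomials in (ii). For $x>x_*$ put

$$
p_x(z)=\sum_{d\le D,\ d\text{ odd}}\Big(2\operatorname{Re}\sum_jz_je^{-s_jx}\Big)^d.
$$

We claim that these generate $\mathcal P$ as a convex cone. Otherwise some nonzero linear functional is nonnegative on every $p_x$. Its value on $p_x$ has the form

$$
\sum_{\alpha,\alpha'}c_{\alpha\alpha'}\,e^{-(\alpha\cdot s+\alpha'\cdot\bar s)x},
$$

where $|\alpha|+|\alpha'|\le D$ is odd and the coefficients are not all zero.

The independence of the $\sqrt{\omega_j}$ shows that the exponents are distinct. They are also nonreal, because $\alpha\ne\alpha'$. The most slowly decaying terms thus form a real exponential times a nonzero real trigonometric polynomial of mean zero. Such a polynomial has negative lower limit at infinity, which is a contradiction.

Fix finitely many $x_a>x_*$ for which the $p_{x_a}$ generate $\mathcal P$ as a cone. This property survives small perturbations of the generators. Moreover, $-\sum_ap_{x_a}$ is a nonnegative combination of them. Hence zero, and so every element of $\mathcal P$, is a strictly positive combination.

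**Step 3: the real line.** Let $\psi$ be a smooth probability density supported in $[-r,r]$, where $r<1$. Put

$$
v=\psi*(\delta_0+A_0\delta_{\tau_0})*\dots*(\delta_0+A_k\delta_{\tau_k})\ \ge\psi
$$

and

$$
\mathcal K(s)=\int\psi\,(s^2-\partial_x^2)^{-1}v=\frac1{2s}\iint e^{-s|x-y|}\psi(x)v(y)\,dx\,dy.
$$

As $r\to0$, the entire function $2s\mathcal K(s)$ tends to $\Pi_\zeta(s)$ locally uniformly.

We need an elementary inequality. Let $\Delta\le0$ be self-adjoint, let $g$ be real, and let $\mu_g$ be its spectral measure for $-\Delta$. For $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$, the numbers $(\lambda+t)^{-1}$, $t\ge0$, lie in one quadrant. Hence

$$
\sqrt2\,\big|\langle g,(\lambda-\Delta)^{-1}g\rangle\big|\ \ge\ Q_g(\lambda):=\int\frac{d\mu_g(t)}{|\lambda+t|}\ \ge\ \langle g,(|\lambda|-\Delta)^{-1}g\rangle. \tag{4}
$$

Let $|\arg s|\le\pi/4$ and $|s|\ge1$. The Fourier transform of $\psi$ has modulus at least $\cos1$ on $[-1,1]$. So by (4) and Plancherel's theorem, the summand $\psi$ of $v$ contributes at least $c|s|^{-2}$ in modulus to $\mathcal K(s)$. The other summands are supported at a positive distance from $\operatorname{supp}\psi$ and contribute $O(e^{-c|s|})$. Both estimates are uniform for small $r$, so $\mathcal K$ has no large zeros in the sector.

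By Rouché's theorem we can now fix $r$ so that the zeros of $s\mathcal K(s)$ in $\Lambda$ consist of one simple zero within $r_1/2$ of each $\zeta_j$, and their conjugates. We also take $r$ small enough that $\int e^{s_jy}\psi(y)\,dy\ne0$ for all $j$.

**Step 4: transfer to $\Omega_n$.** For a function $u$ on the line, put $T_nu(x)=u(x_1)\chi(x/n)$. Suppose $u$ and its derivatives decay exponentially. Then

$$
\Delta T_nu-T_nu''\to0
$$

both uniformly and in the norm of $\langle\cdot,\cdot\rangle$. This follows from the product rule and, for paths, Taylor's formula. The self-adjoint resolvent bound then gives, for $g=v$ and $g=\psi$,

$$
(s^2-\Delta)^{-1}T_ng-T_n(s^2-\partial_x^2)^{-1}g\to0 \tag{5}
$$

in the latter norm, locally uniformly for $\operatorname{Re}s>0$.

At $s=s_j$, (5) also holds in the supremum norm. For domains, scaling and sectoriality give

$$
\|(i\omega_j-\Delta_{n\Omega})^{-1}\|_{\infty\to\infty}=n^2\|(in^2\omega_j-\Delta_\Omega)^{-1}\|_{\infty\to\infty}\le C.
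$$

For paths, use the discrete Sobolev inequality $\|u\|_\infty\le C(\|u\|_2+\|\Delta u\|_2)$.

Put $V=T_nv$, $\nu_0=T_n\psi$ and $\mathcal K_n(s)=\langle\nu_0,(s^2-\Delta)^{-1}V\rangle$. By (5), $\mathcal K_n\to\mathcal K$ locally uniformly for $\operatorname{Re}s>0$. We must still exclude very large and very small zeros in the sector. There $\lambda=s^2$ has nonnegative real part.

For large $|\lambda|$,

$$
\lambda\mathcal K_n=\langle\nu_0,V\rangle+\langle\nu_0,(\lambda-\Delta)^{-1}\Delta V\rangle=\langle\nu_0,V\rangle+O(|\lambda|^{-1})
$$

uniformly in $n$. The first term tends to $\int\psi v>0$, so there are no large zeros.

For small $|\lambda|$, put $c_n=\langle V,1\rangle/\langle\nu_0,1\rangle\ge1$. For large $n$, the bounded function $V-c_n\nu_0$ is supported in a slab of fixed width and has mean zero on every line in the $x_1$-direction. Poincaré's inequality on these segments gives

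$$
|\langle V-c_n\nu_0,g\rangle|\le C\langle-\Delta g,\bar g\rangle^{1/2},
$$

with $C$ independent of $n$. Take $g=(\lambda-\Delta)^{-1}\nu_0$ and $Q=Q_{\nu_0}(\lambda)$. Since $t\le|\lambda+t|$, we have $\langle-\Delta g,\bar g\rangle\le Q$. Thus (4) yields

$$
|\mathcal K_n(s)|\ge Q/\sqrt2-C\sqrt Q .
$$

For $|\lambda|\le\lambda_0$, (4) and (5) give

$$
Q\ge\langle\nu_0,(\lambda_0-\Delta)^{-1}\nu_0\rangle\longrightarrow\int\psi\,(\lambda_0-\partial_x^2)^{-1}\psi .
$$

The last integral tends to infinity as $\lambda_0\to0$. So for a fixed small $\lambda_0$ and all large $n$, there are no zeros with $0<|\lambda|\le\lambda_0$.

By Rouché's theorem, for large $n$ the zeros of $\mathcal K_n$ in $\Lambda\setminus\{0\}$ are simple zeros $\tilde\zeta_j(\zeta)$, with $|\tilde\zeta_j-\zeta_j|<r_1$, and their conjugates. They depend continuously on $\zeta$. Apply Brouwer's theorem to the self-map

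$$
\zeta\mapsto\big(s_j+\zeta_j-\tilde\zeta_j(\zeta)\big)_j
$$

of the parameter polydisc. It gives a parameter with $\tilde\zeta_j=s_j$ for all $j$. Use this parameter, and put $\nu=\nu_0/\langle\nu_0,V\rangle$.

**Step 5: conclusion.** For $\operatorname{Re}\lambda\ge0$, the resolvent $\mathsf R_\lambda=(\lambda-\Delta)^{-1}$ exists on $E$. Put $\varphi^\lambda=-\mathsf R_\lambda\Delta V$. Then

$$
(\lambda-\mathcal L)^{-1}g=\mathsf R_\lambda g+\frac{\langle\nu,\mathsf R_\lambda g\rangle}{\mathcal D(\lambda)}\varphi^\lambda,\qquad \mathcal D(\lambda)=1-\langle\nu,\varphi^\lambda\rangle .
$$

For $\lambda\ne0$ we have $\varphi^\lambda=V-\lambda(\lambda-\Delta)^{-1}V$. Hence $\mathcal D(\lambda)$ is a positive multiple of $\lambda\mathcal K_n(\sqrt\lambda)$. Also, $\mathcal D(0)$ equals $\langle\nu,1\rangle$ times the mean of $V$, which is positive.

The only poles in the closed right half-plane are therefore $\pm i\omega_j$, and their residues have rank one. Since $(\lambda-\mathcal L)^{-1}(-\Delta V)=\varphi^\lambda/\mathcal D(\lambda)$, part (i) holds with $\varphi_j=\varphi^{i\omega_j}$ and $\rho_j=1/\mathcal D'(i\omega_j)$.

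Identify $x_a$ with the point $(x_a,0,\dots,0)$, or with the nearest grid point. These points lie to the right of the support of $v$. So $V(x_a)=0$, and (5) gives

$$
\varphi_j(x_a)=C_je^{-s_jx_a}+o(1),\qquad C_j=-\frac{s_j}2\,\Pi_\zeta(-s_j)\int e^{s_jy}\psi(y)\,dy .
$$

The $C_j$ are bounded away from zero because every $A_l>1$. After the substitution $z_j\mapsto z_j/C_j$, Step 2 proves (ii) for large $n$. ∎

**Proposition 4.** *Let $h(s)$ be $\pm s/(1+s)$ or $s/(1-s)$. There are data as in Lemma 3, and numbers $c,w_a>0$, such that*

$$
m_t=\Delta m-\vartheta(m)\Delta V,\qquad \vartheta(m)=\langle\nu,m\rangle+\sum_aw_a\,h\big(m(x_a)/c\big) \tag{6}
$$

*is good on $\{m\in E:\|m\|_\infty<c/2\}$.*

*Proof.* **The target field.** Identify a tubular neighbourhood of $\Sigma$ with part of its normal bundle. Lift $X$ to a field $\tilde X$ by normal parallel transport. The field $\tilde X-K(z-Pz)$ commutes with all $R_\phi$. Its flow is $\tilde X^t$ composed with multiplication of the fibres by $e^{-Kt}$. For large $K$, this flow is within $\sigma/2$ of $X^tP$ in $C^1(\overline U)$, for all $t\in[1,2]$.

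Approximate the field in $C^1$, on the closed $2r_0$-neighbourhood, by a real polynomial field. Then average over $R_\phi$. We obtain a polynomial field $Y$ with $Y(R_\phi z)=R_\phi Y(z)$ and

$$
\sup_{1\le t\le2}\|Y^t-X^tP\|_{C^1(\overline U)}<\sigma. \tag{7}
$$

Since $R_\pi=-\mathrm{id}$, the field $Y$ is odd. Apply Lemma 3 with an odd $D\ge\max(3,\deg Y)$.

**The weights.** For a real function $\mathcal N$ of $z$, define

$$
(\mathcal A\mathcal N)_j(z)=\frac{\rho_j}{2\pi}\int_0^{2\pi}e^{-i\omega_j\phi}\mathcal N(R_\phi z)\,d\phi .
$$

The operator $\mathcal A$ annihilates even functions, because the $\omega_j$ are odd. The odd polynomial $\mathcal N_*=2\operatorname{Re}\sum_jY_j/\rho_j$ satisfies $\mathcal A\mathcal N_*=Y$, because the $\omega_j$ are distinct and positive. Let $\mathcal N_d$ be its homogeneous part of degree $d$.

The odd part of $h$ is $\pm(s+s^3+\cdots)$. Using this sign, Lemma 3(ii) provides $w_a^{(d)}>0$ with

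$$
\pm\sum_aw_a^{(d)}\ell_a^{\,d'}=\begin{cases}\mathcal N_d,&d'=d,\\0,&d'\ne d,\end{cases}\qquad\text{for odd }d,d'\le D .
$$

Put

$$
\hat w_a=\sum_{d\le D,\ d\text{ odd}}c^dw_a^{(d)},\qquad \mathcal N(m)=\sum_a\hat w_a\,h(m(x_a)/c).
$$

Write $m=2\operatorname{Re}\sum_jz_j\varphi_j+y$, with $y$ in the stable spectral subspace of $\mathcal L$. These coordinates define our chart. On bounded sets, the odd part of $\mathcal N(z,0)$ is $\mathcal N_*+O(c^{-2})$ in $C^1$. So for large $c$, (7) still holds with $Y$ replaced by $\mathcal A\mathcal N(\cdot,0)$.

The orbits of this averaged field from $\overline U$ for $0\le t\le2$ are bounded independently of large $c$. So are the orbits $e^{t\mathcal L}y$ with $\|y\|\le1$. Fix $c$ large enough that the corresponding states satisfy $\|m\|_\infty<c/4$.

**Averaging.** Let $T=2\pi q$ and $w_a=\hat w_a/T$. Measure time in units of $T$, and put $z=R_{Tt}\hat z$. Equation (6) becomes

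$$
\hat z_j'=\rho_je^{-i\omega_jTt}\mathcal N(R_{Tt}\hat z,y),\qquad y'=T\mathcal Ly+\mathcal N(R_{Tt}\hat z,y)\,y_*,
$$

where $y_*$ is the stable component of $-\Delta V$.

The semigroup $e^{t\mathcal L}$ decays exponentially on the stable subspace. As in Lemma 2(b), $y$ and $\dot y$ are $O(e^{-c'Tt}+1/T)$ for some $c'>0$. Setting $y=0$ therefore changes $\hat z$ and its derivative with respect to initial data by $O(1/T)$.

Now apply the periodic averaging theorem [7, Theorem 10.4] to the resulting ODE together with its variational equation. As $q\to\infty$, its solution maps converge in $C^1$, uniformly on $[0,2]$, to the flow of $\mathcal A\mathcal N(\cdot,0)$. Hence (2) holds for large $q$. ∎

## 4. Standard incidence: proof of Theorem A(a) and (b)

Take the good equation (6) with $h(s)=s/(1+s)$. In this section a bar denotes the spatial mean.

**Step 1: a harmonic mean.** For $\eta>0$, put $V_\eta=V+c\eta$. Define a probability measure $\mu_\eta$ by

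$$
\int g\,d\mu_\eta=C_\eta\Big(\langle\nu,V_\eta g\rangle+\eta\sum_aw_ag(x_a)\Big).
$$

The normalizing constant $C_\eta$ tends to $1$ as $\eta\to0$. On functions with the same mean as $V_\eta$, consider

$$
u_t=\Delta u-\frac{\Delta V}{H(u)},\qquad H(u)=\int\frac{V_\eta}u\,d\mu_\eta . \tag{8}
$$

Substitute $u=V_\eta+\eta m$, with $\|m\|_\infty<c/2$. Since $V_\eta(x_a)=c\eta$,

$$
\vartheta_\eta(m):=\frac{1-H(u)}\eta=C_\eta\Big(\Big\langle\nu,\frac m{1+\eta m/V_\eta}\Big\rangle+\sum_aw_a\frac{m(x_a)}{c+m(x_a)}\Big).
$$

Equation (8) becomes

$$
m_t=\Delta m-\frac{\vartheta_\eta(m)}{1-\eta\vartheta_\eta(m)}\Delta V .
$$

We have $\eta/V_\eta\le1/c$ everywhere, and $\eta/V_\eta\to0$ wherever $\nu>0$. So $\vartheta_\eta\to\vartheta$ pointwise, with uniform $C^2$ bounds. By Lemma 2(a), (8) is good for a small $\eta$.

Next approximate $\mu_\eta$ weakly by smooth, strictly positive densities $\mu$ with $\bar\mu=1$. By Lemma 2(a) again, (8) remains good with $H(u)=\overline{\mu V_\eta/u}$ for one such $\mu$.

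**Step 2: a logistic amplitude.** Consider

$$
u_t=\Delta u-\theta\Delta V,\qquad \theta'=\Gamma\theta\,(1-\theta H(u)). \tag{9}
$$

The variable $y=1/\theta$ satisfies $y'=\Gamma(H(u)-y)$. By Lemma 2(c), (9) is good for large $\Gamma$. Fix $\Gamma$ so large that also $\Gamma\mu V_\eta>\Delta V$ everywhere.

**Step 3: the coefficients.** Define

$$
\beta=\frac{\Gamma\mu V_\eta}\delta,\qquad \gamma=\frac{\Gamma\mu V_\eta-\Delta V}\delta-\Gamma\mu .
$$

Both are smooth and positive for small $\delta>0$. In (1), take $d_S=1$ and write

$$
I=\delta\theta+y,\qquad \bar y=0,\qquad u=S+\delta\theta.
$$

Then

$$
u_t=\Delta u-f+\bar f,\qquad \theta'=\bar f/\delta,\qquad y_t=d_I\Delta y+f-\bar f. \tag{10}
$$

At $y=0$,

$$
f=(\beta-\gamma)I-\frac{\beta I^2}{S+I}=\theta\Delta V+\delta\Gamma\mu\theta\Big(1-\frac{\theta V_\eta}u\Big).
$$

Thus the first two equations of (10), at $y=0$, differ from (9) by a smooth $O(\delta)$ term. By Lemma 2(a), they are good for small $\delta$. We also take $\delta$ so small that $S=u-\delta\theta$ is bounded away from zero on the relevant interior set.

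By Lemma 2(b), the full system (10) is good for all large $d_I$. Lemma 1 gives the realization.

Rescaling space and time returns us to $\Omega$, or to unit edge weights, and to the given $d_S$. Since $f$ is homogeneous of degree one in $(S,I)$, every $N$ is obtained. Finally, $\overline{\beta-\gamma}=\Gamma>0$. Testing the Rayleigh quotient with a constant gives $\mathcal R_0>1$, and the EE is unique by [1, 2]. ∎

## 5. Mass action: proof of Theorem A(c)

After rescaling $L$, we may assume $d_S=1$. Put

$$
d=d_I,\qquad \kappa=1-d\ne0,\qquad \iota=\operatorname{sign}\kappa .
$$

### 5.1 An intermediate system

On a finite connected weighted graph with Laplacian $\Delta$, consider

$$
W'=\Delta W-\iota V\theta',\qquad \theta'=\theta\Big(a-b\theta+\sum_i\frac{g_iW_i}{c_i-W_i}\Big), \tag{11}
$$

where $V_i,g_i,c_i,b>0$ and $a\in\mathbb R$. The states satisfy $\theta>0$ and $W_i<c_i$, and lie on the invariant hyperplane

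$$
\sum_iW_i+\iota(\theta-\theta_0)\sum_iV_i=0 .
$$

**Lemma 5.** *There is a good system (11) with $a=b$, $\theta_0=1$, and all $V_i/|\kappa|$ rational.*

*Proof.* Let $h(s)=\iota s/(1-\iota s)$. Substitute

$$
W=\iota\eta Z,\qquad \theta=1+\eta\vartheta,\qquad m=Z+\vartheta V,
$$

and replace $g_i,c_i$ by $\eta g_i,\eta c_i$. Then (11) becomes

$$
m'=\Delta Z,\qquad \vartheta'=(1+\eta\vartheta)\Big(\sum_ig_ih(Z_i/c_i)-b\vartheta\Big),\qquad \sum_im_i=0. \tag{12}
$$

Take the good equation (6) on a path, with this $h$. Absorb the normalization into $\nu$, so that $\langle\nu,m\rangle=\sum_i\nu_im_i$. Put $w_i=0$ away from the points $x_a$. Consider

$$
m'=\Delta Z,\qquad \vartheta'=\Gamma\Big(\sum_i\nu_iZ_i+\sum_iw_ih(Z_i/c)\Big),\qquad Z=m-\vartheta V. \tag{13}
$$

Since $V(x_a)=0$ and $\langle\nu,V\rangle=1$, the bracket equals $\vartheta(m)-\vartheta$. By Lemma 2(d), (13) is good for large $\Gamma$.

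We can write

$$
\Gamma\sum_i\nu_iZ_i=\iota\sum_i\lambda_iZ_i-b\vartheta,\qquad \lambda_i,b\ge0.
$$

If $\iota=1$, take $\lambda_i=\Gamma\nu_i$ and $b=0$. If $\iota=-1$, take $\lambda_i=C-\Gamma\nu_i$ and $b=C\sum_iV_i$ with $C$ large, and use $\sum_iZ_i=-\vartheta\sum_iV_i$.

Now take two copies of the path, with the same $V$, and join corresponding vertices by edges of large weight. Evaluate the terms $\iota\lambda_iZ_i$ on the first copy and the terms $\Gamma w_ih(Z_i/c)$ on the second. The difference between the copies is a fast stable variable, so Lemma 2(b) preserves goodness.

Each vertex now carries a single term. Since $\iota\lambda s=\lim_{c'\to\infty}\lambda c'h(s/c')$, this system is a smooth limit of systems (12) with $\eta,b,g_i,c_i,V_i>0$ and $V_i/|\kappa|$ rational. Lemma 2(a) finishes the proof. ∎

### 5.2 Patches with volumes

Let $\mathsf L$ be the Laplacian of a finite connected weighted graph whose vertices $p$ have rational volumes $\alpha_p>0$. For $A_p\in\mathbb R$ and $B_p>0$, consider

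$$
\begin{aligned}
\alpha_pI_p'&=d(\mathsf LI)_p+\big(A_p+B_p(W_p-dI_p)\big)I_p,\\
\alpha_p(W_p+\kappa I_p)'&=(\mathsf LW)_p .
\end{aligned} \tag{14}
$$

We work with $I>0$, on a level set of $\sum_p\alpha_p(W_p+\kappa I_p)$. Let $W_0$ be the constant for which $(W,I)=(W_0,0)$ has this level.

**Lemma 6.** *If (14) is good, so is a mass-action system (1) with symmetric $L$. For that system, $\mathcal R_0-1$ has the sign of the principal eigenvalue of the $I$-equations of (14), linearized at $(W_0,0)$.*

*Proof.* For a large constant $C_*$, put

$$
S_p=C_*+W_p-dI_p,\qquad \beta_p=\frac{B_p}{\alpha_p},\qquad \gamma_p=\frac{B_pC_*-A_p}{\alpha_p}.
$$

Then $\gamma>0$, and $S$ is bounded away from zero on the relevant bounded set. System (14) becomes (1) with mass action and with $\Delta$ replaced by $\operatorname{diag}(\alpha)^{-1}\mathsf L$.

Write $\alpha_p=n_p/n_*$ with positive integers $n_p,n_*$. Replace $p$ by a group of $n_p$ patches with coefficients $\beta_p,\gamma_p$. For $p\ne p'$, join each patch of group $p$ to each patch of group $p'$ with weight $n_*\mathsf L_{pp'}/(n_pn_{p'})$. Within each group, join all pairs with one large common weight.

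The resulting matrix $L$ is symmetric. States that are constant on groups obey the preceding system. Deviations from the group means are fast stable variables, so Lemma 2(b) applies. The positive principal eigenvector at the DFE lifts to one that is constant on groups, which proves the last assertion. ∎

### 5.3 The network

We now obtain any system (11) with rational $v_i=V_i/|\kappa|$ as a limit of systems (14). Put $|v|=\sum_iv_i$ and $G_i=|v|g_i$.

Replace each vertex $i$ by a small *corridor* and a *reservoir*. Join the corridors to one another with the weights of $\Delta$. Join each reservoir to its corridor with weight $K$. For rational $\delta>0$, use the following coefficients and variables.

| | $\alpha_p$ | $A_p$ | $B_p$ | $I_p$ | $W_p$ |
|---|---|---|---|---|---|
| corridor $i$ | $\delta v_i$ | $dK+\delta(av_i-G_i)$ | $\delta^2bv_i/d$ | $\theta_i/\delta$ | $Y_i$ |
| reservoir $i$ | $1$ | $dK-(dK)^2/(\delta G_i)$ | $(dK)^2/(\delta G_ic_i)$ | $J_i/(dK)$ | $W_i$ |

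Write $\theta_i=\theta+\delta\xi_i$, where $\sum_iv_i\xi_i=0$. Put

$$
\widehat W_i=W_i+\frac{\kappa J_i}{dK},\qquad F_i=J_i-G_i\theta_i+v_i\theta_i\Big(a-b\theta_i+\frac{\delta bY_i}d\Big).
$$

Substitution in (14) gives the slow equations

$$
|v|\theta'=\sum_iF_i,\qquad \widehat W'=K(Y-W),
$$

and the fast equations

$$
\begin{aligned}
\delta J_i'&=(dK)^2\Big[\theta_i-\frac{J_i}{G_ic_i}\Big(c_i-\widehat W_i+\frac{J_i}{dK}\Big)\Big],\\
\delta v_i\xi_i'&=d(\Delta\xi)_i+F_i-v_i\theta',\\
\delta v_iY_i'&=(\Delta Y)_i+K(W_i-Y_i)-\kappa\big(d(\Delta\xi)_i+F_i\big).
\end{aligned}
$$

We work on the level set

$$
\sum_i\widehat W_i+\kappa|v|\theta+\delta\sum_iv_iY_i=\kappa|v|\theta_0. \tag{15}
$$

This eliminates one $\widehat W_i$, smoothly in $\delta$.

At $\delta=0$, the fast system is triangular in the order $J,\xi,Y$. For $\theta>0$ and $\widehat W_i<c_i$, the $J_i$-equation has a unique positive root, and its derivative there is negative. The other two diagonal blocks are

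$$
d\operatorname{diag}(v)^{-1}\Delta\ \text{ on }\Big\{\sum_iv_i\xi_i=0\Big\},\qquad \operatorname{diag}(v)^{-1}(\Delta-K).
$$

Both have negative spectrum, so Lemma 2(d) applies.

At the fast equilibrium, $d\Delta\xi+F=v\theta'$ and $(K-\Delta)(Y-W)=\Delta W-\kappa v\theta'$. Since $\kappa v=\iota V$, the limit system as $\delta\to0$ is

$$
\widehat W'=K(K-\Delta)^{-1}(\Delta W-\iota V\theta'),\qquad \theta'=\theta(a-b\theta)+\frac1{|v|}\sum_i(J_i-G_i\theta).
$$

As $K\to\infty$, we have $W-\widehat W\to0$ and $J_i\to G_ic_i\theta/(c_i-\widehat W_i)$, smoothly on compact sets. So this system tends to (11).

Start with the system of Lemma 5. Choose $K$ large by Lemma 2(a), and then $\delta$ small by Lemma 2(d). The network is good, and Lemmas 6 and 1 give the realization.

It remains to compute the sign of $\mathcal R_0-1$. Linearize the $I$-equations of the network at $I=0$, $W\equiv0$. On the positive vector $\theta_i=1$, $J_i=G_i$, they give $\theta_i'=a$ and $J_i'=0$. By the Perron–Frobenius theorem,

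$$
\text{the principal eigenvalue at }W_0=0\text{ has the sign of }a. \tag{16}
$$

This eigenvalue increases with $W_0$. If $d_S>d_I$, then $\kappa>0$, and (15) gives $W_0>0$. Since $a=b>0$, we get $\mathcal R_0>1$. The EE is then unique by [13, Theorem 3.8]. ∎

## 6. Persistence without an endemic equilibrium: proof of Theorem B

Here $\kappa>0$, $\iota=1$ and $h(s)=s/(1-s)$. Let $M$ be a point. We first build a network with $a<0$ that oscillates over a range of population levels. We then attach a large patch, which fixes the disease-free level and keeps the population of the network within that range.

**Step 1: the nonlinear feedback is positive.** In Proposition 4, the odd part of $\mathcal N(z,0)$ is bounded on $\overline U$ as $c\to\infty$. The even part is at least

$$
c^{D-2}\sum_aw_a^{(D)}\ell_a(z)^2 .
$$

By Lemma 3(ii), the $\ell_a$ have no common zero except the origin, which is not in $\overline U$. Since $D\ge3$, we can choose $c$ so that $\mathcal N(\cdot,0)>0$ on $\overline U$. Fix $b_0>0$ and $\Theta>1$ with

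$$
3b_0<\mathcal N(\cdot,0)<\Theta b_0\quad\text{on }\overline U.
$$

Replace $\mathcal N$ by $\mathcal N-b_0(1+\theta_0)$, where $\theta_0\in[1,\Theta]$. Constants do not affect the averaged field. So for large $T$, all the modified equations (6) are good, with the same chart and the same $T$.

Since $y=O(1/T)$ at times in $[T,2T]$, the modified nonlinearity has a definite sign at those times. It is at least $b_0/2$ when $\theta_0=1$, and at most $-b_0/2$ when $\theta_0=\Theta$.

**Step 2: a network with $a<0$.** Repeat the proof of Lemma 5 with

$$
\theta=\theta_0+\eta\vartheta,\qquad b=\eta\Gamma b_0/T,\qquad a=-b.
$$

The equation for $\vartheta$ in (12) is now

$$
\vartheta'=\theta\Big(\sum_ig_ih(Z_i/c_i)-\frac{\Gamma b_0}T(1+\theta)\Big).
$$

Its limiting form, replacing the one in (13), is

$$
\vartheta'=\Gamma\theta_0\Big(\sum_i\nu_iZ_i+\frac{\mathcal N(m)-b_0(1+\theta_0)}T\Big).
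$$

As $\Gamma\to\infty$, this gives the modified equation of Step 1, and the bracket tends to zero on $[T,2T]$. Hence $\sum_i\nu_iZ_i$ is strictly negative there when $\theta_0=1$, and strictly positive when $\theta_0=\Theta$.

All the limits in Lemma 5 and Section 5.3 are uniform in $\theta_0$, and they preserve these strict signs. The coefficients do not depend on $\theta_0$. We obtain one network (14), with $a<0$, that is good on each level (15) with $\theta_0\in[1,\Theta]$. Its charts depend continuously on $\theta_0$.

Let $\mathcal V_{\theta_0}$ be the part of the chart where $\operatorname{dist}(z,\Sigma)<r_0/2$ and $\|y\|<1/2$. By (2) and iteration,

$$
\Phi_t\overline{\mathcal V_{\theta_0}}\subset\mathcal V_{\theta_0}\qquad\text{for all }t\ge T.
$$

Extend $\nu$ by zero to the second copy of the path. The two signs of $\sum_i\nu_iW_i$ likewise hold, with a uniform margin, for all $t\ge T$. So we can fix $\tau\ge T$ such that

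$$
\int_0^\tau\sum_i\nu_iW_i\,dt\ \ \begin{cases}\le-1&\text{for initial data in }\overline{\mathcal V_1},\\ \ge1&\text{for initial data in }\overline{\mathcal V_\Theta}.\end{cases} \tag{17}
$$

**Step 3: the large patch.** Add a vertex $*$ with large integer volume $\alpha_*$ and coefficients $A_*=-\alpha_*$, $B_*=1$. Join it to reservoir $i$ with weight $g\nu_i$, where $g>0$ is small. Work on the level

$$
\sum_p\alpha_p(W_p+\kappa I_p)=0,
$$

so that $W_0=0$.

Formula (15) now defines $\theta_0$ as a variable. We have

$$
W_*=-\kappa I_*-\frac{\kappa|v|\theta_0}{\alpha_*},\qquad \kappa|v|\theta_0'=-g\sum_i\nu_i(W_i-W_*). \tag{18}
$$

After $W_*$ is eliminated, the system depends smoothly on $(g,1/\alpha_*)$. At $(0,0)$ it is the product of the old network and the equation $I_*'=-I_*$.

Choose $\rho>0$ with $\kappa\rho\sum_i\nu_i<1$. Temporarily allowing $I_*$ to have either sign, define the bounded open set

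$$
\mathcal V=\Big(\bigcup_{1<\theta_0<\Theta}\mathcal V_{\theta_0}\Big)\times\{|I_*|<\rho\}.
$$

At $(g,1/\alpha_*)=(0,0)$ we have $\int_0^\tau\sum_i\nu_i|W_*|\,dt<1$. By (17), (18) and continuity, for small $g$ and $1/\alpha_*$ the increment $\theta_0(\tau)-\theta_0(0)$ is $O(g)$ on $\overline{\mathcal V}$. It is positive in a fixed neighbourhood of $\theta_0=1$, and negative in a fixed neighbourhood of $\theta_0=\Theta$. The other coordinates return strictly inside their ranges by continuity. Thus

$$
\Phi_\tau\overline{\mathcal V}\subset\mathcal V. \tag{19}
$$

At $(g,1/\alpha_*)=(0,0)$, the linearized infection matrix at the DFE is block diagonal. Its spectral bound is negative by (16), because $a<0$. The bound remains negative for small $g$ and $1/\alpha_*$.

**Step 4: conclusion.** Apply the construction of Lemma 6. It gives a mass-action model with symmetric $L$ and $\mathcal R_0<1$. Since $d_S>d_I$, this model has no EE [13, Theorem 3.8].

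By the convergence proved in Lemma 2(b), the strict inclusion (19) persists for the product of $\mathcal V$ with a small ball in the fast variables. The positive states in this product form a nonempty open set. Their solutions return to the product at every time $n\tau$, where the infected population in the corridors is bounded below. Between these times, $(\sum_iI_i)'\ge-(\max_i\gamma_i)\sum_iI_i$. Hence $\inf_{t\ge0}\sum_iI_i(t)>0$. ∎
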